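\documentclass[a4paper,11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{satz}{Theorem}[section]
\newtheorem{lemma}[satz]{Lemma}
\newtheorem{kor}[satz]{Corollary}
\newtheorem{prop}[satz]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{defi}[satz]{Definition}
\newtheorem{bem}[satz]{Remark}
\newtheorem{ex}[satz]{Example}

\newcommand{\dad}{\mathrm{dad}}
\newcommand{\asdim}{\mathrm{asdim}}
\newcommand{\ddiag}{\dim_{\mathrm{diag}}}
\newcommand{\dnuc}{\dim_{\mathrm{nuc}}}
\DeclareMathOperator{\supp}{supp}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}

\title[On diagonal dimension]{On the diagonal dimension of \'etale groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

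\begin{document}
\begin{abstract}
We prove that the diagonal dimension of a twisted principal \'etale groupoid is at most the sum of its dynamic asymptotic dimension and the covering dimension of its unit space. This bound is optimal. The proof also turns the known multiplicative estimates for the nuclear dimension of groupoid $\mathrm C^*$-algebras, and of tensor products with a commutative $\mathrm C^*$-algebra, into additive ones. We then show that the diagonal dimensions of free $\ZZ^d$-actions on $n$-dimensional compact metrisable spaces are exactly the integers from $\max\{d,n+1\}$ to $n+d$. In particular, every aperiodic homeomorphism of such a space has diagonal dimension $n+1$.
\end{abstract}
\maketitle

\section{Introduction}
Diagonal dimension was introduced by Li, Liao and Winter in \cite{LLW23} as a version of nuclear dimension \cite{WZ10} that keeps track of an abelian subalgebra. For the pair $C_0(G^0)\subseteq C_r^*(G)$ associated with an \'etale groupoid $G$, it bounds from above the dynamic asymptotic dimension $\dad(G)$ of Guentner, Willett and Yu \cite{GWY17}. It equals Kerr's tower dimension \cite{K20} for free actions on the Cantor set, and it recovers asymptotic dimension from uniform Roe algebras (see \cite{LLW23}, and \cite{K26} for a recent generalisation).

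Over spaces of positive dimension much less is known. For a free action $\Gamma\curvearrowright X$ on a compact metrisable space, the upper bounds in \cite{LLW23} and \cite{K20} are
\begin{align*}
\ddiag(C(X)\subseteq C(X)\rtimes_r\Gamma)+1&\leq(\dim_{\mathrm{tow}}(X,\Gamma)+1)(\dim(X)+1)\\
&\leq(\dad(\Gamma\ltimes X)+1)(\dim(X)+1)^2.
\end{align*}
The estimates for the nuclear dimension of groupoid $\mathrm C^*$-algebras in \cite{GWY17,CDGaHV24}, and of tensor products in \cite{WZ10}, are products as well. This leaves open how large the diagonal dimension can really be, and what it is for a single homeomorphism. We answer both questions.

\bigskip

Our first result replaces the products by sums.

\begin{thmx}\label{ThmA}
Let $G$ be a second countable principal \'etale Hausdorff groupoid with a twist $\Sigma$, and let $B$ be a $\mathrm C^*$-algebra with an abelian $\mathrm C^*$-subalgebra $D_B$. Put $A=C_r^*(G;\Sigma)$ and $D_A=C_0(G^0)$. Then
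\begin{enumerate}
\item $\ddiag(D_A\subseteq A)\leq\dad(G)+\dim(G^0)$,
\item $\dnuc(A\otimes B)\leq\dad(G)+\dim(G^0)+\dnuc(B)$,
\item $\ddiag(D_A\otimes D_B\subseteq A\otimes B)\leq\dad(G)+\dim(G^0)+\ddiag(D_B\subseteq B)$.
\end{enumerate}
\end{thmx}

To our knowledge, (2) is new already when $G$ is a space $X$, where it reads $\dnuc(C_0(X)\otimes B)\leq\dim(X)+\dnuc(B)$. We do not decide whether nuclear dimension is subadditive for arbitrary tensor products.

The idea comes from B\"onicke's proof that $\dad(G\times H)\leq\dad(G)+\dad(H)$ in \cite{B23}, which adapts a method of Kolmogorov and Ostrand in the form given in \cite{BDLM08}: with $m$ additional colours one can cover every point $m+1$ times. Two things prevent a direct application here. The approximations of a $\mathrm C^*$-algebra need not admit such multiple covers, and the covers coming from $\dad(G)$ and from $\dim(G^0)$ live on the same space rather than on two factors. We deal with both by splitting the multiple cover into $m+1$ separate partitions of unity. Each is invariant under its own subgroupoid, and their supports are arranged in a staircase. The construction uses an invariant filtration of $G^0$, in the spirit of the small boundary arguments in \cite{K95,S15}. The passage from covers to completely positive approximations follows the pattern of \cite{W04,GWY17,LLW23}.

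\bigskip

Our second result shows that the bound in (1) is attained, and describes by how much it can fail to be an equality.

\begin{thmx}\label{ThmB}
Let $d\geq1$, and let $\ZZ^d$ act freely on a compact metrisable space $X$ of finite dimension $n\geq 0$. Then
$$\max\{d,n+1\}\leq\ddiag(C(X)\subseteq C(X)\rtimes\ZZ^d)\leq n+d.$$
Isometric actions attain the upper bound, and for all $d$ and $n$ every integer in this range occurs. In particular,
$$\ddiag(C(X)\subseteq C(X)\rtimes\ZZ)=\dim(X)+1$$
for every homeomorphism of $X$ without periodic points.
\end{thmx}

\section{Additive estimates for diagonal dimension}
We start with the two definitions involved. A \emph{normaliser} of an abelian $\mathrm C^*$-subalgebra $D\subseteq A$ is an element $a\in A$ with $aDa^*+a^*Da\subseteq D$. If $D_F$ is a masa in a finite-dimensional $\mathrm C^*$-algebra $F$, a \emph{matrix unit} is an element $v\in F$ such that $v^*v$ and $vv^*$ are minimal projections of $D_F$. We write c.p.c.\ for completely positive and contractive. Tensor products are minimal.

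\begin{defi}[\cite{LLW23}]\label{def:diag}
We have $\ddiag(D\subseteq A)\leq m$ if for every finite set $\cF\subseteq A$ and every $\varepsilon>0$ there are finite-dimensional $\mathrm C^*$-algebras $F_0,\ldots,F_m$ with masas $D_{F_l}$, c.p.c.\ maps $\psi_l\colon A\to F_l$ and c.p.c.\ order zero maps $\varphi_l\colon F_l\to A$ such that
\begin{enumerate}
\item $\|a-\sum_l\varphi_l\psi_l(a)\|<\varepsilon$ for all $a\in\cF$, and
\item $\psi_l(D)\subseteq D_{F_l}$, and $\varphi_l$ sends matrix units to normalisers of $D$.
\end{enumerate}
Omitting (2) gives the definition of $\dnuc(A)\leq m$. We call the indices $l$ \emph{colours}.
\end{defi}

If $\varphi$ and $\varphi'$ are c.p.c.\ order zero maps with $\varphi(1)\varphi'(1)=0$, their ranges are orthogonal. Together they define a c.p.c.\ order zero map on the direct sum of their domains, so they may share a colour.

For the rest of this section $G$, $\Sigma$ and $A$ are as in Theorem~\ref{ThmA}, and $X\coloneqq G^0$. As usual, $G$ is assumed to be locally compact. We regard $A$ as a completion of the algebra $C_c(G;L)$ of compactly supported sections of the line bundle $L$ associated with $\Sigma$. A section supported in an open bisection normalises $C_0(X)$, and its norm in $A$ is its supremum norm. For $K\subseteq G$ and $Y\subseteq X$ we put $KY\coloneqq\{r(g)\mid g\in K,\ s(g)\in Y\}$ and $G|_Y\coloneqq s^{-1}(Y)\cap r^{-1}(Y)$. The subgroupoid generated by $K$ is denoted by $\langle K\rangle$.

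\begin{defi}[\cite{GWY17}]
We have $\dad(G)\leq d$ if for each open relatively compact $K\subseteq G$ the set $s(K)\cup r(K)$ is covered by open sets $U_0,\ldots,U_d$ such that all the groupoids $\langle K\cap G|_{U_j}\rangle$ are relatively compact.
\end{defi}

If $H\subseteq G$ is a relatively compact subgroupoid, then its source fibres have at most $M$ elements for some $M$. Hence $\langle C\rangle=C^M$ for every symmetric set $C\subseteq H$ containing $s(C)$. In particular, every compact subset of $H$ lies in a compact subgroupoid of $H$.

\subsection{Towers and castles}
A \emph{tower} $T$ consists of an open set $V\subseteq X$, called the base, open bisections $B_1,\ldots,B_N$ with $s(B_p)=V$ and pairwise disjoint ranges, and continuous norm one sections $u_p$ of $L$ over $B_p$. We write
$$[T]\coloneqq\bigcup_{p,q}B_pB_q^{-1},\qquad |T|\coloneqq\bigcup_p r(B_p).$$
Thus $[T]$ is an open subgroupoid with unit space $|T|$. The formula $\iota_T(h\otimes e_{pq})=u_phu_q^*$ defines a $*$-homomorphism $\iota_T\colon C_0(V,M_N)\to A$.

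For $x\in V$, the values of $u_1,\ldots,u_N$ at the arrows with source $x$ are orthonormal vectors in the regular representation of $A$ at $x$. Let $a_T(x)\in M_N$ be the compression of $a\in A$ to their span. If $a\in C_c(G;L)$, the $(p,q)$ entry of $a_T$ is the coefficient of $a$ on $B_pB_q^{-1}$ with respect to $u_pu_q^*$. In particular, $a_T$ is continuous.

\begin{defi}
A \emph{castle} $\cT$ is a finite family of towers $T$ for which the sets $|T|$ are pairwise disjoint. Let $[\cT]$ and $|\cT|$ be the unions of the sets $[T]$ and $|T|$, respectively.
\begin{enumerate}
\item $\cT$ is \emph{adapted} to a subgroupoid $R\subseteq G$ if every $g\in R$ with $s(g)\in|\cT|$ belongs to $[\cT]$.
\item $\cT$ is \emph{$(\cF,\varepsilon)$-thin}, where $\cF\subseteq C_c(G;L)$, if $\|b_T(x)-b_T(y)\|\leq\varepsilon$ for all $b\in\cF$, all $T\in\cT$ and all $x,y$ in the base of $T$.
\item A \emph{weight} on $\cT$ is a continuous function $w\colon X\to[0,1]$ with compact support in $|\cT|$ such that $w(s(g))=w(r(g))$ for all $g\in[\cT]$.
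\end{enumerate}
\end{defi}

Suppose that $Y\subseteq|\cT|$ is compact and that $W$ is an open set containing $[\cT]Y$. Urysohn's lemma, applied in the bases, gives a weight that is supported in $W$ and equals $1$ on a neighbourhood of $Y$.

A castle with a weight produces one order zero map:

\begin{lemma}\label{lem:maps}
Let $\cF\subseteq C_c(G;L)$, and let $\cT$ be an $(\cF,\varepsilon)$-thin castle adapted to a subgroupoid that contains the supports of all elements of $\cF$. Let $w$ be a weight on $\cT$. Then there are a finite-dimensional $\mathrm C^*$-algebra $F$ with a masa $D_F$, a c.p.c.\ map $\psi\colon A\to F$ and a c.p.c.\ order zero map $\varphi\colon F\to A$ such that
$$\varphi(1)=w\quad\text{and}\quad\|\varphi\psi(b)-wb\|\leq\varepsilon\ \text{ for all }b\in\cF.$$
Moreover, $\psi(C_0(X))\subseteq D_F$, and $\varphi$ sends matrix units to sections supported in open bisections.
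\end{lemma}
\begin{proof}
Discard the empty towers. Write $w=\sum_T\iota_T(w_T\otimes1)$ and pick a point $x_T$ in each base. Let $F$ be the direct sum of the matrix algebras of the towers, let $D_F$ consist of the diagonal matrices, and put
$$\psi(a)\coloneqq(a_T(x_T))_T,\qquad\varphi((m_T)_T)\coloneqq\sum_T\iota_T(w_T\otimes m_T).$$
Only the estimate needs an argument. Since $\cT$ is adapted, $wb$ vanishes outside $[\cT]$, so $wb=\sum_T\iota_T(w_Tb_T)$. The maps $\iota_T$ have orthogonal ranges, and the estimate follows from thinness.
\end{proof}

In general a thin castle cannot cover all of $X$. It can, however, cover one layer of the following filtration.

\begin{lemma}\label{lem:filtration}
If $\dim(X)\leq n$, there are $G$-invariant sets
$$X=Z_0\supseteq Z_1\supseteq\cdots\supseteq Z_{n+1}=\emptyset$$
such that, for each $0\leq k\leq n$, the open sets $O$ with $\partial O\cap Z_k\subseteq Z_{k+1}$ form a basis of $X$.
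\end{lemma}
\begin{proof}
Suppose that $Z_k$ has been constructed and is invariant, $\sigma$-compact and of dimension at most $n-k$. As $X$ is separable and metrisable, it has a countable basis of sets $O$ with $\dim(\partial O\cap Z_k)\leq n-k-1$, see \cite[Section~1.5]{E95}. Let $Z_{k+1}$ be the union of the orbits that meet one of the sets $\partial O\cap Z_k$. Since $G$ is covered by countably many compact bisections, $Z_{k+1}$ is a countable union of compact sets of dimension at most $n-k-1$. The countable sum theorem gives $\dim(Z_{k+1})\leq n-k-1$, which completes the induction.
\end{proof}

We may assume in Theorem~\ref{ThmA} that $n\coloneqq\dim(X)$ is finite, and we fix such a filtration.

\begin{lemma}\label{lem:castle}
Let $H\subseteq G$ be an open subgroupoid and $R\subseteq H$ a compact subgroupoid. Let $\cF\subseteq C_c(G;L)$ be finite, $\varepsilon>0$ and $0\leq k\leq n$. Then there is an $(\cF,\varepsilon)$-thin castle $\cT$ adapted to $R$ such that $[\cT]$ lies in a compact subset of $H$ and
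$$R^0\cap(Z_k\setminus Z_{k+1})\subseteq|\cT|.$$
\end{lemma}
\begin{proof}
Fix $x\in R^0$ and list the elements of $R$ with source $x$ as $g_1=x,g_2,\ldots,g_N$. Their ranges are distinct because $G$ is principal. So there is a tower $T$ with base $V=B_1$ such that each $B_p$ contains $g_p$ and has compact closure in $H$.

Every element of $R$ with source $r(g_q)$ has the form $g_pg_q^{-1}$. Hence the compact set $s(R\setminus[T])$ contains none of the points $r(g_q)$. After shrinking $V$, the tower is therefore adapted to $R$, and we can make it $(\cF,\varepsilon)$-thin as well. Choose an open set $O\ni x$ with compact closure in $V$ and $\partial O\cap Z_k\subseteq Z_{k+1}$.

Finitely many such sets $O_1,O_2,\ldots$ cover $R^0$. Denote the bisections belonging to $O_\alpha$ by $B_{\alpha,p}$, and put
$$\Omega_\alpha\coloneqq\bigcup_pB_{\alpha,p}O_\alpha,\qquad\Omega'_\alpha\coloneqq\Omega_\alpha\setminus\bigcup_{\beta<\alpha}\overline{\Omega_\beta}.$$
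Note that $\overline{\Omega_\alpha}=\bigcup_pB_{\alpha,p}\overline{O_\alpha}$. As the towers are adapted, the sets $\Omega_\alpha$ and $\overline{\Omega_\alpha}$ are invariant under $R$, and hence so are the disjoint open sets $\Omega_\alpha'$. For a non-empty set $P$ of indices $p$, let $V_{\alpha,P}$ be the open set of all $y\in O_\alpha$ such that
$$B_{\alpha,p}y\in\Omega'_\alpha\ \text{ for }p\in P,\qquad B_{\alpha,p}y\in\bigcup_{\beta<\alpha}\Omega_\beta\ \text{ for }p\notin P.$$
Restricting the bisections $B_{\alpha,p}$ with $p\in P$ to $V_{\alpha,P}$ gives a tower, and all these towers form a castle $\cT$. It is thin because compressions do not increase norms, and it is adapted to $R$ because each $\Omega'_\alpha$ is $R$-invariant. By the choice of the bisections, $[\cT]$ lies in a compact subset of $H$.

Finally, let $z\in R^0\cap(Z_k\setminus Z_{k+1})$. The orbit of $z$ is contained in $Z_k\setminus Z_{k+1}$. It therefore misses every $\partial O_\beta$, and hence every $\partial\Omega_\beta$. Take the least $\alpha$ with $z\in\Omega_\alpha$ and write $z=B_{\alpha,p}y$. Then $y\in V_{\alpha,P}$ for some $P\ni p$, so $z\in|\cT|$.
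\end{proof}

\subsection{Staircases of partitions of unity}
The next proposition is the main step. By (2), weights with the same value of $i+k$ are orthogonal, so that $M$ partitions of unity with $n+1$ members each need only $M+n$ colours in total.

\begin{prop}\label{prop:staircase}
Let $H_1,\ldots,H_M$ be open relatively compact subgroupoids of $G$, let $\cF_i\subseteq C_c(G;L)$ be finite sets of sections supported in $H_i$, and let $\varepsilon>0$. Then for $1\leq i\leq M$ and $0\leq k\leq n$ there are $(\cF_i,\varepsilon)$-thin castles $\cT_{i,k}$ with $[\cT_{i,k}]\subseteq H_i$, adapted to the subgroupoid generated by the supports of the elements of $\cF_i$, and weights $w_{i,k}$ on $\cT_{i,k}$ such that
\begin{enumerate}
\item $\sum_kw_{i,k}b=b$ for all $b\in\cF_i$, and
\item $w_{i,k}w_{i',k'}=0$ whenever $i<i'$ and $k>k'$.
\end{enumerate}
\end{prop}
\begin{proof}
We first choose the castles. Let $R_{i,0}\subseteq H_i$ be the compact subgroupoid generated by the supports of the elements of $\cF_i$, and let $S_i$ be its unit space. Given $R_{i,k}$, Lemma~\ref{lem:castle} provides an $(\cF_i,\varepsilon)$-thin castle $\cT_{i,k}$ adapted to $R_{i,k}$ with
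\begin{equation}\label{eq:layer}
S_i\cap(Z_k\setminus Z_{k+1})\subseteq|\cT_{i,k}|,
\end{equation}
such that $R_{i,k}\cup[\cT_{i,k}]$ lies in a compact subgroupoid $R_{i,k+1}$ of $H_i$. Put $R_i\coloneqq R_{i,n+1}$.

Next we specify the sets that the weights have to cover and to avoid. By induction on $i$, and for fixed $i$ on $k$, define $Y_{i,0}\coloneqq S_i$ and
$$E_{i,k}\coloneqq\bigcup_{i'<i,\ k'>k}R_{i'}Y_{i',k'},\qquad
Y_{i,k+1}\coloneqq(Y_{i,k}\setminus|\cT_{i,k}|)\cup(S_i\cap R_iE_{i,k}).$$
These sets are compact. By \eqref{eq:layer} and the invariance of the filtration, the same induction shows that $E_{i,k}\subseteq Z_{k+1}$ and $Y_{i,k}\subseteq S_i\cap Z_k$. In particular $Y_{i,n+1}=\emptyset$.

We now go through the indices in the opposite order: $i$ decreases from $M$ to $1$, and for fixed $i$ the index $k$ decreases from $n$ to $0$. We will choose weights $t_{i,k}$ on $\cT_{i,k}$ such that
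\begin{enumerate}
\item[(a)] $P_{i,k}\coloneqq\prod_{l=k}^n(1-t_{i,l})$ vanishes on a neighbourhood of $Y_{i,k}$,
\item[(b)] $\supp t_{i,k}$ is disjoint from $E_{i,k}$, and
\item[(c)] $\supp t_{i,k}$ is disjoint from $\supp t_{i',k'}$ whenever $i'>i$ and $k'<k$.
\end{enumerate}
With $P_{i,n+1}=1$, condition (a) holds for $k=n+1$. To choose $t_{i,k}$, let $O$ be the interior of the zero set of $P_{i,k+1}$ and put $Y\coloneqq Y_{i,k}\setminus O$. This is a compact subset of $S_i$ that misses $Y_{i,k+1}$. By the definition of $Y_{i,k+1}$, we have $Y\subseteq|\cT_{i,k}|$ and $R_iY\cap E_{i,k}=\emptyset$. If $i'>i$ and $k'<k$, then $R_iY\subseteq E_{i',k'}$, so $R_iY$ misses $\supp t_{i',k'}$ by (b). As $[\cT_{i,k}]Y\subseteq R_iY$, there is a weight $t_{i,k}$ that satisfies (b) and (c) and equals $1$ near $Y$. Then (a) holds as well.

Finally, put
$$w_{i,k}\coloneqq t_{i,k}P_{i,k+1}=P_{i,k+1}-P_{i,k}.$$
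Since $\cT_{i,l}$ is adapted to $R_{i,l}$, the function $t_{i,l}$ takes the same value at both ends of every arrow in $R_{i,l}$. For $l>k$ this includes all arrows in $[\cT_{i,k}]$. Hence $w_{i,k}$ is a weight on $\cT_{i,k}$. The sum $\sum_kw_{i,k}=1-P_{i,0}$ equals $1$ on $S_i$, which gives (1), and (2) follows from (c).
\end{proof}

We also need a staircase in the dynamical direction. For $m=0$ the following lemma is essentially \cite[Proposition~7.1]{GWY17}. For general $m$ it is a version of \cite[Proposition~2.12]{B23} in which the multiple cover is split into $m+1$ partitions of unity.

\begin{lemma}\label{lem:slow}
Suppose that $\dad(G)\leq d$. Let $C\subseteq G$ be compact, $m\geq0$ and $\eta>0$. Then for $0\leq j\leq d$ and $0\leq l\leq m$ there are open relatively compact subgroupoids $H_{j,l}$ and compactly supported continuous functions $f_{j,l}\colon X\to[0,1]$ such that
\begin{enumerate}
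\item $\sum_jf_{j,l}^2=1$ on $s(C)\cup r(C)$ for each $l$,
\item $|f_{j,l}(r(g))-f_{j,l}(s(g))|\leq\eta$ for all $g\in C$,
\item $C\cap G|_{\supp f_{j,l}}\subseteq H_{j,l}$, and
\item $H_{j,l}^0\cap H_{j',l'}^0=\emptyset$ if $j+l=j'+l'$ and $j\neq j'$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that $C$ is symmetric. Choose an open, relatively compact, symmetric set $K\supseteq C$ containing $s(K)$, and an integer $N\geq\pi(d+1)(m+1)/\eta$. Cover $s(K)$ by open subsets $U_0',\ldots,U_d'$ such that the groupoids $H_j'\coloneqq\langle K^{2N+1}\cap G|_{U_j'}\rangle$ are relatively compact. Put $U_j\coloneqq K^NU_j'$ and $H_j\coloneqq\langle K\cap G|_{U_j}\rangle$. Every point of $U_j$ is joined to $U_j'$ by an arrow in $K^N$. Inserting these arrows into a product of elements of $K\cap G|_{U_j}$ shows that $H_j\subseteq K^NH_j'K^N$, so $H_j$ is relatively compact.

Choose $[0,1]$-valued functions $\chi_j\in C_c(U_j')$ and $\kappa\in C_c(K)$ with $\max_j\chi_j=1$ on $s(C)$ and $\kappa=1$ on $C$. For non-negative $\chi\in C_c(X)$ let
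$$(Q\chi)(x)\coloneqq\max_{s(g)=x}\kappa(g)\chi(r(g)).$$
This function is continuous because $s$ is open and $\kappa$ has compact support. Set $\lambda_j\coloneqq\max_{0\leq i\leq N}(1-i/N)Q^i\chi_j$. Then $\lambda_j\in C_c(U_j)$, we have $\max_j\lambda_j=1$ on $s(C)$, and $|\lambda_j(r(g))-\lambda_j(s(g))|\leq1/N$ for $g\in C$.

Put $a_l\coloneqq\frac{2l+1}{2m+2}$ and $b_l\coloneqq\frac{2l+2}{2m+2}$. Let $\theta_l$ be equal to $0$ on $[0,a_l]$, equal to $\pi/2$ on $[b_l,1]$, and affine in between. Define
$$f_{j,l}\coloneqq\sin\theta_l(\lambda_j)\prod_{i<j}\cos\theta_l(\lambda_i).$$
Then $\sum_jf_{j,l}^2=1-\prod_j\cos^2\theta_l(\lambda_j)$, which gives (1), and (2) holds by the choice of $N$. If $j<j'$ and $l>l'$, then $\lambda_j\geq a_l$ on $\supp f_{j,l}$, whereas $\lambda_j\leq b_{l'}<a_l$ on $\supp f_{j',l'}$. So the supports belonging to one value of $j+l$ have pairwise disjoint open neighbourhoods $U_{j,l}\subseteq U_j$. The groupoids $H_{j,l}\coloneqq H_j|_{U_{j,l}}$ satisfy (3) and (4).
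\end{proof}

Let $a$ be a contraction supported in $C$ and in an open bisection, and let $(f_j)_j$ be a finite family of real functions in $C_0(X)$ with $\sum_jf_j^2=1$ on $s(C)\cup r(C)$. Computing the supremum norm gives
\begin{equation}\label{eq:cut}
\Big\|a-\sum_jf_jaf_j\Big\|\leq\frac12\sup_{g\in C}\sum_j\big(f_j(r(g))-f_j(s(g))\big)^2.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{ThmA}]
We prove (3). Item (1) is the case $B=D_B=\mathbb C$, and (2) follows from the same argument if the abelian subalgebras are ignored. We may assume that $d\coloneqq\dad(G)$ and $m\coloneqq\ddiag(D_B\subseteq B)$ are finite. By linearity and density, it suffices to approximate the elements $a\otimes b$ with $a\in\cF$ and $b\in\cF_B$, where $\cF\subseteq C_c(G;L)$ is a finite set of contractions supported in open bisections and $\cF_B\subseteq B$ is a finite set of contractions.

Let $\varepsilon>0$, and choose maps $\psi^B_l,\varphi^B_l$ for $0\leq l\leq m$ as in Definition~\ref{def:diag} for $(\cF_B,\varepsilon)$. Apply Lemma~\ref{lem:slow} to the union $C$ of the supports of the elements of $\cF$, with $(d+1)\eta^2\leq\varepsilon$. The elements of
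$$\cF_{j,l}\coloneqq\{f_{j,l}af_{j,l}\mid a\in\cF\}$$
are supported in $H_{j,l}$. List the pairs $(j,l)$ in such a way that $j+l$ is non-decreasing, and apply Proposition~\ref{prop:staircase} to this list. We obtain weights $w_{j,l,k}$, and Lemma~\ref{lem:maps} gives corresponding maps $\psi_{j,l,k}$ and $\varphi_{j,l,k}$. Put
$$\Psi_{j,l,k}\coloneqq\psi_{j,l,k}(f_{j,l}\,\cdot\,f_{j,l})\otimes\psi_l^B,\qquad\Phi_{j,l,k}\coloneqq\varphi_{j,l,k}\otimes\varphi_l^B.$$
These maps are c.p.c.\ and satisfy condition (2) of Definition~\ref{def:diag}. Each $\Phi_{j,l,k}$ has order zero, being a tensor product of c.p.c.\ order zero maps \cite{WZ09}.

For fixed $l$ and $a\in\cF$, inequality \eqref{eq:cut}, Proposition~\ref{prop:staircase}(1) and Lemma~\ref{lem:maps} yield
$$\Big\|a-\sum_{j,k}\varphi_{j,l,k}\psi_{j,l,k}(f_{j,l}af_{j,l})\Big\|\leq\big(1+(d+1)(n+1)\big)\varepsilon.$$
Tensoring with the contraction $\varphi^B_l\psi^B_l(b)$ and summing over $l$, we get
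$$\Big\|a\otimes b-\sum_{j,l,k}\Phi_{j,l,k}\Psi_{j,l,k}(a\otimes b)\Big\|\leq\varepsilon+(m+1)\big(1+(d+1)(n+1)\big)\varepsilon.$$

Give $\Phi_{j,l,k}$ the colour $j+l+k\in\{0,\ldots,d+m+n\}$. As $\Phi_{j,l,k}(1)=w_{j,l,k}\otimes\varphi_l^B(1)$, it remains to check that distinct triples of the same colour have orthogonal weights. If $j+l=j'+l'$, this holds by Lemma~\ref{lem:slow}(4). Otherwise we may assume that $j+l<j'+l'$. Then $(j,l)$ comes before $(j',l')$ in the list and $k>k'$, so Proposition~\ref{prop:staircase}(2) applies.
\end{proof}

\subsection{An application to tensor products}
A \emph{Fell algebra} is a $\mathrm C^*$-algebra generated by its abelian elements. Commutative $\mathrm C^*$-algebras and algebras with continuous trace are examples.

\begin{kor}
If $A$ is a separable Fell algebra and $B$ is any $\mathrm C^*$-algebra, then
$$\dnuc(A\otimes B)\leq\dnuc(A)+\dnuc(B).$$
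\end{kor}
\begin{proof}
By \cite{aHKS11}, $A$ is Morita equivalent to an algebra $C_r^*(G;\Sigma)$, where $G=\{(x,y)\in X\times X\mid q(x)=q(y)\}$ for a local homeomorphism $q$ from a second countable locally compact Hausdorff space $X$ onto the spectrum of $A$. Nuclear dimension is invariant under stable isomorphism \cite{WZ10}, so we may assume $A=C_r^*(G;\Sigma)$.

A relatively compact subset of $X$ meets the fibres of $q$ in a bounded number of points. Hence every relatively compact subset of $G$ generates a relatively compact subgroupoid, and $\dad(G)=0$. If $q$ is injective on an open set $U$, then $C_0(U)$ is a hereditary subalgebra of $A$, so $\dim(U)\leq\dnuc(A)$ by \cite{WZ10}. Thus $\dim(X)\leq\dnuc(A)$, and Theorem~\ref{ThmA}(2) gives the result.
\end{proof}

\section{Free actions}
Let a countable group $\Gamma$ act freely on a non-empty compact metric space $X$. We abbreviate $\ddiag(C(X)\subseteq C(X)\rtimes_r\Gamma)$ to $\ddiag(X,\Gamma)$. Li, Liao and Winter showed that this number is at least the fine tower dimension of \cite{K20}. Spelled out, their result is the following.

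\begin{satz}[{\cite[Section~5]{LLW23}}]\label{thm:LLW}
Suppose that $\ddiag(X,\Gamma)\leq D$. For every finite set $E\subseteq\Gamma$ and every $\delta>0$ there is a finite family of pairs $(V_i,S_i)$, with $V_i\subseteq X$ open and $S_i\subseteq\Gamma$ finite, such that
\begin{enumerate}
\item for each $i$ the levels $sV_i$, $s\in S_i$, are pairwise disjoint and have diameter less than $\delta$,
\item the family splits into $D+1$ subfamilies, in each of which the sets $S_iV_i$ are pairwise disjoint, and
\item every $x\in X$ lies in a level $sV_i$ with $Es\subseteq S_i$.
\end{enumerate}
\end{satz}

We first restate Theorem~\ref{ThmA}(1) in terms of the group.

\begin{kor}\label{kor:asdim}
If $\dad(\Gamma\ltimes X)<\infty$, then $\ddiag(X,\Gamma)\leq\asdim(\Gamma)+\dim(X)$.
\end{kor}
\begin{proof}
We may assume that $\dim(X)$ and $d\coloneqq\asdim(\Gamma)$ are finite, and it suffices to show that $G\coloneqq\Gamma\ltimes X$ has $\dad(G)\leq d$. This is known, see \cite{CJMST23} for zero-dimensional $X$ and \cite{P} in general. We include a short argument based on the union lemma \cite[Lemma~3.5]{B23}. It says that if $K_0\subseteq\cdots\subseteq K_{D+1}$ are open, relatively compact, symmetric sets containing $X$, and $W_0,\ldots,W_D\subseteq X$ are open with $\langle K_j^{15}\cap G|_{W_j}\rangle\subseteq K_{j+1}$, then $\langle K_0\cap G|_{W_0\cup\cdots\cup W_D}\rangle\subseteq K_{D+1}^5$.

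By Theorem~\ref{ThmA}, $D\coloneqq\ddiag(X,\Gamma)$ is finite. Let $E_0\subseteq\Gamma$ be a finite symmetric set containing the identity. Since $\asdim(\Gamma)=d$, there are finite symmetric sets $E_0\subseteq\cdots\subseteq E_{D+1}$ and maps $c_j\colon\Gamma\to\{0,\ldots,d\}$ with the following property: if $c_j$ is constant on a sequence $g_0,\ldots,g_p$ with $g_{a+1}g_a^{-1}\in E_j^{15}$ for all $a$, then $g_pg_0^{-1}\in E_{j+1}$.

Apply Theorem~\ref{thm:LLW} with $E=E_D^{15}$. Let $W_{j,c}$ be the union of the levels $sV_i$ from the $j$-th subfamily for which $Es\subseteq S_i$ and $c_j(s)=c$. An element $g\in E$ moves such a level to the level $gsV_i$, and all levels in one subfamily are disjoint. So $K_j\coloneqq E_j\times X$ satisfies $\langle K_j^{15}\cap G|_{W_{j,c}}\rangle\subseteq K_{j+1}$. The $d+1$ sets $U_c\coloneqq\bigcup_jW_{j,c}$ cover $X$, and each $\langle K_0\cap G|_{U_c}\rangle$ is relatively compact by the union lemma.
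\end{proof}

For the lower bounds we unfold the towers of Theorem~\ref{thm:LLW} into rectangles in $X\times\Gamma$. For $\sigma=(i,\gamma)$ with $\gamma\in\Gamma$, put $U_\sigma\coloneqq\gamma^{-1}V_i$ and $S_\sigma\coloneqq S_i\gamma$. A point $(x,g)$ lies in $U_\sigma\times S_\sigma$ if and only if $s=g\gamma^{-1}$ belongs to $S_i$ and $gx\in sV_i$. Therefore:
\begin{enumerate}
\item[(R1)] $gU_\sigma$ has diameter less than $\delta$ for every $g\in S_\sigma$.
\item[(R2)] Every $(x,g)$ lies in at most $D+1$ of the rectangles $U_\sigma\times S_\sigma$.
\item[(R3)] For every $(x,g)$ there is a $\sigma$ with $x\in U_\sigma$ and $Eg\subseteq S_\sigma$.
\end{enumerate}

\begin{prop}\label{prop:plusone}
If $\Gamma$ contains an element of infinite order, then
$$\ddiag(X,\Gamma)\geq\dim(X)+1.$$
\end{prop}
\begin{proof}
Assume that $D\coloneqq\ddiag(X,\Gamma)$ is finite, and let $t\in\Gamma$ have infinite order. Take the rectangles for $E=\{e,t\}$ and a given $\delta>0$. Split each set $\{\tau\in\ZZ\mid t^\tau\in S_\sigma\}$ into maximal intervals and give each interval its own index. This produces rectangles $U_\sigma\times J_\sigma\subseteq X\times\ZZ$, where the $J_\sigma$ are finite intervals, such that (R2) still holds and each set $\{x\}\times\{\tau,\tau+1\}$ lies in one rectangle.

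Let $I$ be the finite set of indices with $0\in J_\sigma$. The sets $U_\sigma$ with $\sigma\in I$ cover $X$ and have diameter less than $\delta$. Order $I$ linearly so that $\max J_\sigma$ is non-decreasing. For $P\subseteq I$ with $|P|=D+1$, put $U_P\coloneqq\bigcap_{\sigma\in P}U_\sigma$. We claim that
\begin{equation}\label{eq:spare}
\overline{U_P}\subseteq\bigcup\{U_\sigma\mid\sigma\in P,\ \sigma>\min P\}.
\end{equation}
Let $\tau\coloneqq\max J_{\min P}$, so that $\tau\in J_\sigma$ for all $\sigma\in P$. Given $x\in\overline{U_P}$, choose a rectangle $U_\sigma\times J_\sigma$ containing $\{x\}\times\{\tau,\tau+1\}$. The open set $U_\sigma$ meets $U_P$, so (R2) forces $\sigma\in P$. As $\tau+1\in J_\sigma$, we have $\sigma\neq\min P$. This proves \eqref{eq:spare}.

For $\sigma\in I$ consider the open set
$$U_\sigma'\coloneqq U_\sigma\setminus\bigcup_{\min P=\sigma}\overline{U_P}.$$
No $D+1$ of these sets have a common point. They still cover $X$: if $\sigma\in I$ is the largest index with $x\in U_\sigma$, then $x\in U'_\sigma$ by \eqref{eq:spare}. Since $\delta$ was arbitrary, $\dim(X)\leq D-1$.
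\end{proof}

\begin{prop}\label{prop:isometric}
Let $\Gamma=\ZZ^d$, and let $Y\subseteq X$ be a non-empty closed set such that every $g\in\ZZ^d$ restricts to an isometry from $Y$ onto $gY$. Then
$$\ddiag(X,\ZZ^d)\geq\dim(Y)+d.$$
\end{prop}
\begin{proof}
Assume that $D\coloneqq\ddiag(X,\ZZ^d)$ is finite, and take the rectangles for $E=\{-1,0,1\}^d$ and a given $\delta>0$. Let $Q_\sigma\subseteq\RR^d$ be the union of the cubes $g+(-1,1)^d$ with $g+E\subseteq S_\sigma$. By (R3), the open sets $(U_\sigma\cap Y)\times Q_\sigma$ cover $Y\times\RR^d$. If $z\in Q_\sigma$, then $\lfloor z\rfloor\in S_\sigma$, so this cover has multiplicity at most $D+1$ by (R2).

The sets $U_\sigma\cap Y$ have diameter less than $\delta$ by (R1), and the sets $Q_\sigma$ are uniformly bounded. Restrict the cover to $Y\times[0,\rho]^d$ for large $\rho$ and rescale the cube. We obtain arbitrarily fine open covers of $Y\times[0,1]^d$ of multiplicity at most $D+1$. Hence $D\geq\dim(Y\times[0,1]^d)=\dim(Y)+d$, by the classical formula for the product of a compactum with an interval.
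\end{proof}

Without some assumption on the dynamics the last estimate fails. In the following example the high-dimensional parts of the space are large only for a finite time.

\begin{ex}\label{ex:wandering}
Let $d\geq1$, let $\ZZ^d$ act freely on a Cantor set $\Omega$, and fix $\omega\in\Omega$. For $q\geq0$, let $\ZZ^d$ act by translation on the one-point compactification $(\ZZ^d\times[0,1]^q)^+$, and consider the closed invariant set
$$X_q\coloneqq\{(g\omega,(g,y))\mid g\in\ZZ^d,\ y\in[0,1]^q\}\cup(\Omega\times\{\infty\})$$
in $\Omega\times(\ZZ^d\times[0,1]^q)^+$. The action on $X_q$ is free and $\dim(X_q)=q$. We claim that
$$\ddiag(X_q,\ZZ^d)\leq\max\{d,q+1\}.$$

Put $A_q\coloneqq C(X_q)\rtimes\ZZ^d$, and identify $\ZZ^d$ with the set of isolated points of $X_0$. Collapsing the cubes gives an inclusion $A_0\subseteq A_q$, and restricting to $y=0$ gives a $*$-homomorphism $\rho\colon A_q\to A_0$. It suffices to approximate finitely many contractions $a=hu_g$, where $u_g$ is the canonical unitary and $h\in C(X_q)$ is constant on all cubes except those over a fixed finite set $J\subseteq\ZZ^d$. If $f\in C(X_0)$ vanishes on $J$, then $faf=f\rho(a)f$.

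Free actions of $\ZZ^d$ on finite-dimensional compact metric spaces have finite dynamic asymptotic dimension, by \cite{S15,SWZ19} together with \cite[Theorem~4.11]{GWY17}. So $\dad(\ZZ^d\ltimes X_0)\leq d$ by the proof of Corollary~\ref{kor:asdim}. Let $C$ be the union of the sets $\{g\}\times X_0$ over the finitely many $g$ that occur. Lemma~\ref{lem:slow} with $m=0$ and small $\eta$ gives functions $f_0,\ldots,f_d$ on $X_0$ and groupoids $H_0,\ldots,H_d$.

Choose finitely supported functions $\theta,\theta'\colon\ZZ^d\to[0,\pi/2]$ that vary by at most $\eta$ along $C$, such that $\theta=\pi/2$ on $J$ and $\theta'=\pi/2$ on $P\coloneqq\supp\theta$. Extend them by zero to $X_0$ and put
$$f_*\coloneqq\sin\theta,\qquad f_0'\coloneqq\cos\theta\,\big(\sin^2\theta'+f_0^2\cos^2\theta'\big)^{1/2},\qquad f_j'\coloneqq f_j\cos\theta'$$
for $1\leq j\leq d$. The squares of these functions add up to $1$, each varies by at most $3\eta$ along $C$, and $f'_0,\ldots,f'_d$ vanish on $J$. By \eqref{eq:cut}, for small $\eta$ the element $a$ is as close as we like to
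$$f_*af_*+\sum_{j=0}^df_j'\rho(a)f_j'.$$

For $j\geq1$ the term $f_j'\rho(a)f_j'$ is supported in the restriction of $H_j$ to the complement of $P$. For $j=0$ it is supported in the groupoid generated by $H_0$ and finitely many isolated arrows. This groupoid is open, and it differs from $H_0$ by a finite set because the orbits of $H_0$ are finite. As $\dim(X_0)=0$, Proposition~\ref{prop:staircase} and Lemma~\ref{lem:maps} approximate each term of the sum using a single order zero map $\varphi_j$ into $A_0$, and $\varphi_j(1)$ vanishes on $P$ for $j\geq1$. Sections supported in bisections remain so in $A_q$, so the $\varphi_j$ send matrix units to normalisers of $C(X_q)$.

The remaining term $f_*af_*$ lies in the corner $C([0,1]^q)\otimes M_{|P|}$ of $A_q$. With its standard diagonal, this corner has diagonal dimension at most $q$ by Theorem~\ref{ThmA}. The resulting $q+1$ order zero maps are orthogonal to $\varphi_1,\ldots,\varphi_d$, so they can be given the colours $1,\ldots,q+1$. This proves the claim.
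\end{ex}

\begin{proof}[Proof of Theorem~\ref{ThmB}]
As recalled in Example~\ref{ex:wandering}, $\dad(\ZZ^d\ltimes X)$ is finite, so Corollary~\ref{kor:asdim} gives the upper bound. The lower bounds $n+1$ and $d$ follow from Proposition~\ref{prop:plusone} and from Proposition~\ref{prop:isometric} with $Y$ a single point. For an isometric action we may take $Y=X$ and obtain $n+d$.

It remains to realise all values. Write $n=p+q$ with $p,q\geq 0$, and let $X\coloneqq[0,1]^p\times X_q$ with the maximum metric and the trivial action on the first factor. This is a free action on a space of dimension $n$. Apply Theorem~\ref{ThmA}(3) to the groupoid $G=G^0=[0,1]^p$ and to $B=A_q$. Together with Example~\ref{ex:wandering}, it gives
$$\ddiag(X,\ZZ^d)\leq p+\max\{d,q+1\}=\max\{d+p,n+1\}.$$
Equality holds by Proposition~\ref{prop:plusone} and by Proposition~\ref{prop:isometric} with $Y=[0,1]^p\times\{x\}$ for any $x\in X_q$. As $p$ runs from $0$ to $n$, we obtain every integer from $\max\{d,n+1\}$ to $n+d$.
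\end{proof}

\begin{bem}
Propositions~\ref{prop:plusone} and~\ref{prop:isometric} use only the towers provided by Theorem~\ref{thm:LLW}. Hence Theorem~\ref{ThmB} also holds with Kerr's fine tower dimension in place of the diagonal dimension. For example, both invariants equal $2$ for an irrational rotation of the circle, while the dynamic asymptotic dimension of this system and the nuclear dimension of its crossed product equal $1$.
\end{bem}

\begin{thebibliography}{99}

\bibitem{B23}
C.~B\"onicke.
\newblock On the dynamic asymptotic dimension of \'etale groupoids.
\newblock arXiv preprint, July 2023.

\bibitem{BDLM08}
N.~Brodskiy, J.~Dydak, M.~Levin, and A.~Mitra.
\newblock A Hurewicz theorem for the Assouad--Nagata dimension.
\newblock {\em J. Lond. Math. Soc. (2)}, 77, 2008.

\bibitem{CJMST23}
C.~Conley, S.~Jackson, A.~Marks, B.~Seward, and R.~Tucker-Drob.
\newblock Borel asymptotic dimension and hyperfinite equivalence relations.
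\newblock {\em Duke Math. J.}, 172, 2023.

\bibitem{CDGaHV24}
K.~Courtney, A.~Duwenig, M.~Georgescu, A.~an~Huef, and M.~G. Viola.
\newblock Alexandrov groupoids and the nuclear dimension of twisted groupoid $\mathrm C^*$-algebras.
\newblock {\em J. Funct. Anal.}, 286, 2024.

\bibitem{E95}
R.~Engelking.
\newblock {\em Theory of dimensions, finite and infinite}.
\newblock Heldermann, Lemgo, 1995.

\bibitem{GWY17}
E.~Guentner, R.~Willett, and G.~Yu.
\newblock Dynamic asymptotic dimension: relation to dynamics, topology, coarse geometry, and $\mathrm C^*$-algebras.
\newblock {\em Math. Ann.}, 367, 2017.

\bibitem{aHKS11}
A.~an~Huef, A.~Kumjian, and A.~Sims.
\newblock A Dixmier--Douady theorem for Fell algebras.
\newblock {\em J. Funct. Anal.}, 260, 2011.

\bibitem{K20}
D.~Kerr.
\newblock Dimension, comparison, and almost finiteness.
\newblock {\em J. Eur. Math. Soc.}, 22, 2020.

\bibitem{K26}
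C.~Kitsios.
\newblock Generalised diagonal dimension and applications to large-scale geometry.
\newblock arXiv:2604.07237, 2026.

\bibitem{K95}
J.~Kulesza.
\newblock Zero-dimensional covers of finite dimensional dynamical systems.
\newblock {\em Ergodic Theory Dynam. Systems}, 15, 1995.

\bibitem{LLW23}
K.~Li, H.-C. Liao, and W.~Winter.
\newblock The diagonal dimension of sub-$\mathrm C^*$-algebras.
\newblock arXiv:2303.16762, 2023.

\bibitem{P}
S.~Pilgrim.
\newblock Topological rigidity of the dynamic asymptotic dimension.
\newblock arXiv preprint.

\bibitem{S15}
G.~Szab\'o.
\newblock The Rokhlin dimension of topological $\ZZ^m$-actions.
\newblock {\em Proc. Lond. Math. Soc. (3)}, 110, 2015.

\bibitem{SWZ19}
G.~Szab\'o, J.~Wu, and J.~Zacharias.
\newblock Rokhlin dimension for actions of residually finite groups.
\newblock {\em Ergodic Theory Dynam. Systems}, 39, 2019.

\bibitem{W04}
W.~Winter.
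\newblock Decomposition rank of subhomogeneous $\mathrm C^*$-algebras.
\newblock {\em Proc. London Math. Soc. (3)}, 89, 2004.

\bibitem{WZ09}
W.~Winter and J.~Zacharias.
\newblock Completely positive maps of order zero.
\newblock {\em M\"unster J. Math.}, 2, 2009.

\bibitem{WZ10}
W.~Winter and J.~Zacharias.
\newblock The nuclear dimension of $\mathrm C^*$-algebras.
\newblock {\em Adv. Math.}, 224, 2010.

\end{thebibliography}
\end{document}
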